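\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\vu{\mathbf u}
\def\vv{\mathbf v}
\def\vw{\mathbf w}
\def\vz{\mathbf z}
\def\e{{\mathbf{\,e}}}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[Quadratic Sets of Recurrence as Bases]
{On the Critical Rate for Quadratic Sets of Recurrence to be Bases of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $\alpha$ and a function $g$ increasing to infinity, consider
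the set of integers $n\ge 0$ with
$$
\|\alpha n^2\|\le 1/g(n).
$$
The question whether such a set is an additive basis of order two goes back to
Erd\H os. Konieczny has shown that the answer is negative for almost all
$\alpha$, but positive for some $\alpha$ if $g$ grows slowly enough. We show that
there is a rate of growth beyond which the answer is negative for \emph{every}
irrational $\alpha$, and we determine this rate. It is $h(x)^{1+o(1)}$, where $h$
is a half-iterate of the logarithm, that is, $h(h(x))=\log x$. In particular,
the solutions to $\|\alpha n^2\|\le n^{-\sigma}$ do not form a basis of order two
for any irrational $\alpha$ and any $\sigma>0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A set $\cA$ of nonnegative integers is a {\it basis of order two\/} if the sumset
$\cA+\cA$ contains all sufficiently large integers. A random set which contains
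each $n$ with probability $n^{-\sigma}$, where $\sigma<1/2$, almost surely has
this property. It is natural to ask whether the same is true when the random
choice is replaced by the condition that $\alpha n^2$ is close to an integer.
As reported in~\cite{Kon}, Erd\H os asked this about the set of $n$ with
$\|\sqrt2\,n^2\|\le 1/\log n$, where $\|\xi\|$ is the distance from $\xi$ to the
nearest integer.

Konieczny~\cite{Kon} has answered this question in the negative. He has also
discovered that the negative answer does not extend to all irrational
coefficients and all rates of decay. This leaves open the problem of deciding for
which rates, if any, it holds for every irrational coefficient. Here we solve
this problem, up to a term $o(1)$ in the exponent. The critical rate turns out to
be faster than every power of $1/\log n$ and slower than every power of $1/n$.

\subsection{Set-up and background}

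Throughout the paper $g:[0,\infty)\to[1,\infty)$ is a nondecreasing unbounded
function. For an irrational $\alpha$ we put
$$
\cA_{\alpha,g}=\{n\in\Z:~n\ge0,\ \|\alpha n^2\|\le 1/g(n)\},
$$
and we define the {\it exceptional set\/}
$$
\cE_g=\{\alpha\text{ irrational}:~\cA_{\alpha,g}\text{ is a basis of order two}\}.
$$

In this notation, Konieczny~\cite[Theorem~A and Section~1]{Kon} proves that
\begin{itemize}
\item for every $g$, the set $\cE_g$ has Lebesgue measure zero and contains no
quadratic irrational;
\item there are uncountably many $\alpha$, each of which belongs to $\cE_g$
provided that $g$ grows slowly enough;
\item for every irrational $\alpha$, if $g$ grows slowly enough, then
$\cA_{\alpha,g}+\cA_{\alpha,g}$ has density one and $\cA_{\alpha,g}$ is a basis of
order three.
\end{itemize}
Earlier, Deshouillers, Erd\H os and S\'ark\"ozy~\cite{DES} obtained a basis of
order three for $\alpha=(1+\sqrt5)/2$ with $g(n)$ of size $n^{1/12}$.

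The main difficulty in proving that a given $\alpha$ is not exceptional comes
from representations $N=n+(N-n)$ in which $n$ is very small, so that the
condition on $\|\alpha n^2\|$ is much weaker than that on $\|\alpha(N-n)^2\|$. As
noted in~\cite[Section~1.3]{Kon}, this is why even badly approximable numbers
are treated there only when the bound on $\|\alpha n^2\|$ is small for all $n$.

\subsection{Main results}

We measure the growth of $g$ against the following function.

\begin{definition}\label{def:half}
A {\it half-logarithm\/} is a continuously differentiable function $h$, defined
on a half-line and increasing to infinity, such that $h(h(x))=\log x$ for all
sufficiently large $x$.
\end{definition}

Such functions exist: one can take the inverse of the real analytic solution to
$\varphi(\varphi(x))=e^x$ constructed by Kneser~\cite{Kne}.

\begin{theorem}\label{thm:main}
Let $h$ be any half-logarithm and let $\tau>0$.
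\begin{itemize}
\item[(i)] If $\tau>1$ and $g(x)\ge h(x)^\tau$ for all large $x$, then $\cE_g$ is
empty.
\item[(ii)] If $\tau<1$ and $g(x)\le h(x)^\tau$ for all large $x$, then $\cE_g$ has
uncountably many points in every nonempty open interval.
\end{itemize}
\end{theorem}

We derive Theorem~\ref{thm:main} from two more precise statements, which involve
the composition of $g$ with itself. The first one also locates the integers with
no representation.

\begin{theorem}\label{thm:neg}
Suppose that for all sufficiently large $x$ we have $g(x)\ge(\log x)^{200}$ and
\begin{equation}\label{eq:fast}
g\left(g(x)^{1/100}\right)\ge \log x\,(\log\log x)^{30}.
\end{equation}
Then there is $X_0$, depending only on $g$, with the following property. If
$\alpha$ is irrational and $X\ge X_0$ is the denominator of a convergent to
$\alpha$, then there is an odd integer $N$ with
$$
X(\log X)^{-4}\le N\le X\mand N\notin\cA_{\alpha,g}+\cA_{\alpha,g}.
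$$
In particular, $\cE_g$ is empty.
\end{theorem}

The second one shows that the power of $\log x$ in~\eqref{eq:fast} is best
possible.

\begin{theorem}\label{thm:pos}
Suppose that
\begin{equation}\label{eq:slow}
g(x)=x^{o(1)}\mand g\left(g(x)^{10}\right)=o(\log x)
\end{equation}
as $x\to\infty$. Then $\cE_g$ has uncountably many points in every nonempty open
interval.
\end{theorem}

The functions $x^\sigma$ and $\exp((\log x)^\sigma)$ satisfy the conditions of
Theorem~\ref{thm:neg} for every $\sigma>0$, so we obtain:

\begin{cor}\label{cor:power}
For every irrational $\alpha$ and every $\sigma>0$, neither of the sets
$$
\{n\ge1:~\|\alpha n^2\|\le n^{-\sigma}\},\qquad
\{n\ge1:~\|\alpha n^2\|\le \exp(-(\log n)^{\sigma})\}
$$
is a basis of order two.
\end{cor}

Let us indicate where the composition $g\circ g$ comes from. Our starting point
is the observation of~\cite{Kon} that if $N$ is odd and $\alpha N$ is very close
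to a reduced fraction with an even denominator $k$, then in any representation of
$N$ the smaller summand $n$ has $g(n)$ at most of order $k$. Such $n$ has to
satisfy a condition of precision $1/g(N)$. One therefore expects it to exist only
if it may be as large as a power of $g(N)$, that is, only if $k$ exceeds roughly
$g(g(N))$. All smaller moduli $k$ can be neutralised by making them divide the
denominators of the convergents to $\alpha$. There is room for this up to $k$ of
order $\log N$.

The main part of the paper shows that no choice of $\alpha$ does substantially
better. Using the geometry of numbers, near each convergent denominator $X$ we
find an obstruction with $p\mid k$ for most primes $p$ of size
$(\log X)^{1+o(1)}$. If small summands overcome all these obstructions, then we
produce a nonzero integral binary quadratic form of small height with a primitive
zero of height $X$, which is impossible.

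\section{Preliminaries}

\subsection{Notation and conventions}

We write $U=O(V)$, $U\ll V$ or $V\gg U$ if $|U|\le cV$ for a constant $c>0$. In
Sections~\ref{sec:lattice}--\ref{sec:many} and~\ref{sec:proof neg} these constants
are absolute. Elsewhere they may depend on $\alpha$ and $g$. The letters $p$ and
$\ell$ are reserved for primes, and $\e(\xi)=\exp(2\pi i\xi)$.

Since $\cA_{\alpha,g}$ depends only on $\alpha$ modulo one, we always assume that
$\alpha=[0;a_1,a_2,\ldots]$ is an irrational number in $(0,1)$. We denote its
convergents by $m_j/q_j$ and put $\vw_j=(q_j,m_j)$. We use the standard facts that
$\vw_{j-1},\vw_j$ is a basis of $\Z^2$ and
\begin{equation}\label{eq:cf}
q_j=a_jq_{j-1}+q_{j-2},\qquad
\frac1{2q_{j+1}}<|q_j\alpha-m_j|<\frac1{q_{j+1}},
\end{equation}
and also that $\|q\alpha\|\ge|q_j\alpha-m_j|$ for $1\le q<q_{j+1}$,
see~\cite{Khi}.

The entries of $\vv\in\Z^2$ are denoted by $q(\vv)$ and $m(\vv)$. We call $\vv$
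{\it primitive\/} if they are coprime.

\subsection{Lattices and a binary quadratic form}\label{sec:lattice}

For $\vv=(q,m)$ we define
$$
Q(\vv)=q(q\alpha-m).
$$
This is a quadratic form of discriminant $1$. For $T>0$ we call the numbers $q/T$
and $T(q\alpha-m)$ the {\it $T$-coordinates\/} of $\vv$, and we put
$$
|\vv|_T=\left(q^2T^{-2}+T^2(q\alpha-m)^2\right)^{1/2}.
$$
The passage to $T$-coordinates preserves areas. Hence
\begin{equation}\label{eq:norm}
|\det(\vu,\vv)|\le|\vu|_T|\vv|_T\mand |Q(\vv)|\le\tfrac12|\vv|_T^2 .
\end{equation}
We also have $|\vv|_T\le\rho(T,U)|\vv|_U$, where $\rho(T,U)=\max\{T/U,U/T\}$.

For an integer $D\ge1$ we consider the lattice
$$
\Gamma_D=\{\vv\in\Z^2:~D\mid q(\vv)\}
$$
of index $D$, and we let $\lambda(D,T)$ be the smallest value of $|\vv|_T$ over
nonzero $\vv\in\Gamma_D$. Hermite's bound states that
$\lambda(D,T)^2\le 2D/\sqrt3$.

\begin{lemma}\label{lem:round}
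If $\lambda(D,T)\ge\mu>0$, then there are $U>0$ with $\rho(T,U)\le2\sqrt D/\mu$ and
a basis $\vu_1,\vu_2$ of $\Gamma_D$ such that
$$
D\le|\vu_1|_U^2=|\vu_2|_U^2=\lambda(D,U)^2\le 2D/\sqrt3 .
$$
\end{lemma}

\begin{proof}
Let $\vu_1$ be a shortest nonzero vector of $\Gamma_D$ for the norm $|\cdot|_T$.
One of its $T$-coordinates is at least $\mu/\sqrt2$ in absolute value. We move $U$
away from $T$ in the direction in which this coordinate grows. When $\rho(T,U)$
reaches $2\sqrt D/\mu>1$, we have $|\vu_1|_U^2\ge2D$, so $\vu_1$ is no longer a
shortest vector. By continuity and discreteness, for some intermediate $U$ both
$\vu_1$ and a linearly independent vector $\vu_2$ are shortest. Two such vectors
form a basis of a planar lattice, and $D=|\det(\vu_1,\vu_2)|\le\lambda(D,U)^2$
by~\eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $A,B,C$ be real numbers with $B^2-4AC=1$ and $|A|,|C|\le1/\sqrt3$. Then
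$$
\min\{|A+B+C|,\,|A-B+C|\}\le1-A^2/2 .
$$
\end{lemma}

\begin{proof}
The minimum is $\bigl||B|-|A+C|\bigr|$. If $AC\ge0$, then $|B|\ge1$ and
$|A-C|<1$, so it is equal to
$$
\frac{1-(A-C)^2}{|B|+|A+C|}\le\frac1{1+|A|}\le1-A^2/2 .
$$
If $AC<0$, then $|B|\le1+2AC$ and $|A+C|\le1/\sqrt3$. Therefore
$$
|B|-|A+C|\le1+2AC-(A+C)^2\le1-A^2,
$$
while $|A+C|-|B|\le1/\sqrt3\le1-A^2/2$.
\end{proof}

\subsection{Obstructions to representability}

\begin{definition}\label{def:obs}
Let $k\ge2$ be even and let $0<\eta<1$. A {\it $(k,\eta)$-obstruction\/} is a
vector $\vv=(kN,m)$ with odd integers $N\ge1$ and $m$, such that
$|Q(\vv)|\le(1-\eta)k$.
\end{definition}

The next statement is a quantitative form of two lemmas of
Konieczny~\cite[Section~1.1]{Kon}. For us it is essential to keep track of the
divisibility of $r$ and $s$ by $k$.

\begin{lemma}\label{lem:obs}
Let $\vv=(kN,m)$ be a $(k,\eta)$-obstruction and let $g(Y)>2k/\eta$. If
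$N\in\cA_{\alpha,g}+\cA_{\alpha,g}$, then there are integers $r$ and $s$, both
divisible by $k$, such that $0\le s\le k^2Y^2$ and
$$
|Q(\vv)-(r-s\alpha)|\le\frac{k^2}{g(N/2)}+\frac{2kY}{N}.
$$
\end{lemma}

\begin{proof}
Let $n,N-n\in\cA_{\alpha,g}$ with $n\le N/2$, and put $u=N-2n$. Since
$\alpha N=m/k+Q(\vv)/(k^2N)$, we have
\begin{equation}\label{eq:diff}
\alpha(N-n)^2-\alpha n^2=\alpha Nu=\frac{mu}{k}+\frac{Q(\vv)}{k^2}\cdot\frac uN .
\end{equation}
Here $mu$ is odd and $k$ is even, so the right hand side is at distance at least
$\eta/k$ from $\Z$. The left hand side is within $2/g(n)$ of $\Z$. Hence
$g(n)\le2k/\eta$, and thus $n<Y$.

We write $\alpha(N-n)^2=M+\xi$ with $M\in\Z$ and $|\xi|\le1/g(N/2)$.
Multiplying~\eqref{eq:diff} by $k^2$ we obtain
$$
Q(\vv)=(k^2M-kmu)-k^2n^2\alpha+k^2\xi+2nQ(\vv)/N .
$$
It remains to take $r=k^2M-kmu$ and $s=k^2n^2$.
\end{proof}

\subsection{Abundance of obstructions}\label{sec:many}

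We now construct many obstructions at one scale, with no Diophantine assumption
on $\alpha$. The ratio $k/\eta$ is kept of size $(\log X)^{1+o(1)}$ with the help of
an auxiliary small prime $\ell$. This is what gives the exponent $1$ in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:many}
Let $X=q_j$ be larger than a suitable absolute constant, and let
\begin{equation}\label{eq:LK}
L=(\log\log X)^2\mand K=L^3\log X .
\end{equation}
There is a set $\cP$ of primes with
\begin{equation}\label{eq:P}
\sum_{p\in\cP}\log p\ge K/3
\end{equation}
such that for every $p\in\cP$ there is a primitive $(k_p,L^{-6})$-obstruction
$\vv_p$, with $q(\vv_p)=k_pN_p$, which satisfies
$$
p\mid k_p,\qquad k_p\le KL^4,\qquad|\vv_p|_X\le K,\qquad
X(\log X)^{-4}\le N_p\le X .
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:cf} we have $|\vw_{j-1}|_X,|\vw_j|_X\le\sqrt2$. A nonzero integer
vector has a nonzero determinant with one of these two vectors,
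so~\eqref{eq:norm} gives
\begin{equation}\label{eq:half}
\lambda(1,X)\ge1/2 .
\end{equation}

{\it Step 1: the set $\cP$.\/} Let $\cZ$ be the set of primitive vectors $\vz$ with
$|\vz|_X\le K$ which satisfy at least one of the following conditions:
\begin{itemize}
\item[(a)] $|\vz|_X\le100L$;
\item[(b)] $|q(\vz)|<XK^{-2}$;
\item[(c)] the sum of $\log\ell$ over the primes $\ell\le L$ dividing $q(\vz)$ is at
least $L/4$.
\end{itemize}
By~\eqref{eq:half} there are $O(L^2)$ vectors of type~(a). The determinant of two
vectors of type~(b) is at most $2/K<1$ in absolute value, so up to sign there is
at most one such vector. For two nonproportional vectors of type~(c), the common
prime divisors of their first entries divide their determinant, which is nonzero
and at most $K^2$ in absolute value. Thus six pairwise nonproportional vectors of
type~(c) would give
$$
\sum_{\ell\le L}\log\ell\ge 3L/2-30\log K .
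$$
As $\log K\ll L^{1/2}$, this contradicts the prime number theorem. Hence
$\#\cZ\ll L^2$.

Since $|(0,1)|_X=X>K$, every nonzero $\vz\in\Z^2$ with $|\vz|_X\le K$ satisfies
\begin{equation}\label{eq:qz}
0<|q(\vz)|\le KX .
\end{equation}
Let $\cP$ be the set of primes $p\in(K/2,K]$ which divide none of the numbers
$q(\vz)$, $\vz\in\cZ$. The sum of the logarithms of the omitted primes is
$O(L^2\log X)=O(K/L)$, so~\eqref{eq:P} follows from the prime number theorem.

{\it Step 2: a scale adapted to $p$.\/} Fix $p\in\cP$. By~\eqref{eq:half}, a
nonzero vector $\vv\in\Gamma_p$ with $|\vv|_X\le100L$ has the form $t\vz$, where
$\vz\in\cZ$ and $1\le t\le200L<p$. Then $p\mid q(\vz)$, which is impossible. So
$\lambda(p,X)\ge100L$, and Lemma~\ref{lem:round} gives $T$ with
\begin{equation}\label{eq:T}
\lambda(p,T)\ge\sqrt p\mand\rho(X,T)\le\sqrt p/(50L).
\end{equation}

We call a nonzero vector $\vz\in\Gamma_p$ {\it short\/} if
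$|\vz|_T\le10L\sqrt p$. By~\eqref{eq:T} and~\eqref{eq:half}, a short vector
satisfies
\begin{equation}\label{eq:short}
|\vz|_X\le p/5\mand \vz\notin p\Z^2 .
\end{equation}
We call a primitive short vector $\vz$ {\it degenerate\/} if $|Q(\vz)|<pL^{-2}$ or
if $q(\vz)$ is divisible by a power of $2$ which exceeds $L^3$.

Up to sign there are at most three degenerate vectors. Indeed, if
$|Q(\vz)|<pL^{-2}$, then by~\eqref{eq:T} one $T$-coordinate of $\vz$ is at least
$\sqrt{p/2}$ in absolute value, so the other one is at most $\sqrt{2p}\,L^{-2}$.
Two short vectors for which the same coordinate is this small have determinant at
most $20\sqrt2\,p/L<p$ in absolute value. This determinant is divisible by $p$, so
it vanishes. This accounts for at most two vectors. For two degenerate vectors of
the second kind the determinant is at most $100L^2p$ in absolute value and has a
divisor larger than $L^3p$, so it vanishes as well.

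For a degenerate $\vz$ we have $p\mid q(\vz)$, so $\vz\notin\cZ$. In view
of~\eqref{eq:short}, condition~(c) fails for $\vz$. By the prime number theorem we
can therefore fix an odd prime $\ell\le L$ such that
\begin{equation}\label{eq:ell}
\ell\nmid q(\vz)\quad\text{for every degenerate vector }\vz .
\end{equation}

{\it Step 3: the obstruction.\/} Put $D=2p\ell$. Since
$\lambda(D,T)\ge\sqrt p$, Lemma~\ref{lem:round} and~\eqref{eq:norm} give a basis
$\vu_1,\vu_2$ of $\Gamma_D$ with
$$
|Q(\vu_i)|\le D/\sqrt3,\qquad
|\vu_i|_T\le2\sqrt{2\ell}\,\bigl(2D/\sqrt3\bigr)^{1/2}\le5L\sqrt p .
$$
In particular $\vu_1$, $\vu_2$ and $\vu_1\pm\vu_2$ are short. We claim that one of
these four vectors, say $\vv$, satisfies
\begin{equation}\label{eq:claim}
\gcd(m(\vv),2\ell)=1\mand|Q(\vv)|\le(1-L^{-6})D .
\end{equation}

This is clear if $m(\vu_1)$ or $m(\vu_2)$ is coprime to $2\ell$, so assume that
neither is. These two numbers are coprime to each other, because
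$(0,1)\in\Gamma_D$. After relabelling, $2\mid m(\vu_1)$ and $\ell\mid m(\vu_2)$, and
then both numbers $m(\vu_1\pm\vu_2)$ are coprime to $2\ell$.

Consider the short vector $\vz=\vu_1/2\in\Gamma_{p\ell}$. It is not divisible by
$\ell$, as $\ell\nmid m(\vu_1)$, and it is not divisible by $p$
by~\eqref{eq:short}. If it were divisible by any other prime $t$, including $t=2$,
then $\vu_1/t$ would lie in $\Gamma_D$, which is impossible for a basis vector. So
$\vz$ is primitive. By~\eqref{eq:ell} it is not degenerate, whence
$$
|Q(\vu_1)|/D=4|Q(\vz)|/D\ge2L^{-3}.
$$
The form $(a,b)\mapsto Q(a\vu_1+b\vu_2)/D$ has discriminant $1$, and
Lemma~\ref{lem:sign} shows that one of $\vu_1\pm\vu_2$ satisfies~\eqref{eq:claim}.

The vector $\vv$ belongs to a basis of $\Gamma_D$, so it is not divisible by any
prime coprime to $D$. By~\eqref{eq:short} and~\eqref{eq:claim} it is primitive. We
choose its sign so that $q(\vv)>0$. By~\eqref{eq:ell} it is not degenerate, so the
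largest power $\nu$ of $2$ dividing $q(\vv)$ satisfies $2\le\nu\le L^3$. We set
$$
\vv_p=\vv,\qquad k_p=p\ell\nu,\qquad N_p=q(\vv)/k_p .
$$
Then $N_p$ is odd and $K<D\le k_p\le KL^4$. By~\eqref{eq:claim}, $\vv_p$ is a
$(k_p,L^{-6})$-obstruction, and $|\vv_p|_X\le K$ by~\eqref{eq:short}. Finally,
$\vv_p\notin\cZ$ since $p\mid q(\vv_p)$. Hence $XK^{-2}\le q(\vv_p)\le KX$, and so
$$
X(\log X)^{-4}\le XK^{-3}L^{-4}\le N_p\le X,
$$
as required.
\end{proof}

\subsection{Quadratic Weyl sums}

In the rest of this section, which is needed only for Theorem~\ref{thm:pos}, we
assume that
\begin{equation}\label{eq:dioph}
\|q\alpha\|\gg q^{-5/4},\qquad q=1,2,\ldots.
\end{equation}

\begin{lemma}\label{lem:select}
Under~\eqref{eq:dioph} there is $c>0$, depending only on $\alpha$, with the
following property. Let $M\ge1$ be an integer, let $0<\delta\le1/2$, and let
$\beta,\gamma,\omega$ be real. If $\|\beta n+\gamma\|\le\delta/2$ for at least
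$c\,\delta^{-5/3}M^{2/3}$ integers $n\in[1,M]$, then there is an integer
$n\in[1,M]$ with
$$
\|\beta n+\gamma\|<\delta\mand\|\alpha n^2+\omega\|<\delta .
$$
\end{lemma}

\begin{proof}
Let $t\ne0$ be an integer. By~\eqref{eq:dioph} the points $2ti\alpha$, $0\le i<M$,
are at mutual distances $\gg(|t|M)^{-5/4}$ modulo one. Thus Weyl differencing
gives, uniformly over real $\xi$,
\begin{equation}\label{eq:Weyl}
\left|\sum_{n=1}^M\e(t\alpha n^2+\xi n)\right|^2
\le M+\sum_{i=1}^{M-1}\frac1{\|2ti\alpha\|}\ll(|t|M)^{4/3}.
\end{equation}
The function $f(\xi)=\max\{0,1-\|\xi\|/\delta\}$ has nonnegative Fourier
coefficients $\widehat f(t)$ with sum $1$. Moreover $\widehat f(0)=\delta$ and
$\widehat f(t)\le\min\{\delta,\delta^{-1}t^{-2}\}$, so that
$\sum_t\widehat f(t)|t|^{2/3}\ll\delta^{-2/3}$. Expanding both factors below into
Fourier series and using~\eqref{eq:Weyl}, we obtain
$$
\sum_{n=1}^Mf(\alpha n^2+\omega)f(\beta n+\gamma)
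=\delta\sum_{n=1}^Mf(\beta n+\gamma)+O\left(\delta^{-2/3}M^{2/3}\right).
$$
For a sufficiently large $c$ the right hand side is positive.
\end{proof}

\subsection{Integers with no representation}

The link between the complement of the sumset and rational approximations to
$\alpha$ is due to Konieczny~\cite{Kon}. The point of the following version is the
bound on $k$, which we obtain by using very small summands. We put
$$
\kappa(x)=6g\left(g(x)^{10}\right).
$$

\begin{lemma}\label{lem:converse}
Suppose that~\eqref{eq:dioph} holds and $g(x)=x^{o(1)}$. If
$N\notin\cA_{\alpha,g}+\cA_{\alpha,g}$ is sufficiently large, then $N$ is odd and
there are coprime integers $k$ and $m$, with $k$ even, such that
$$
2\le k<\kappa(N)\mand|Q(kN,m)|<k-\frac{k^2}{8g(N)} .
$$
\end{lemma}

\begin{proof}
Put $G=g(N)$ and $\delta=1/(2G)$. By Dirichlet's theorem,
$$
\alpha N=\frac mk+\theta,\qquad 1\le k\le100G,\qquad
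|\theta|\le\frac1{100kG},
$$
with coprime $k$ and $m$. Let $\epsilon=1$ if $N$ is odd and $k$ is even, and let
$\epsilon=0$ otherwise. In all cases there is a residue class $\cU$ modulo $2k$
whose elements satisfy $u\equiv N\pmod2$ and $mu\equiv\epsilon\pmod k$. If
$u=N-2n\in\cU$, then
\begin{equation}\label{eq:lin}
\alpha(N-n)^2-\alpha n^2=\alpha N(N-2n)\equiv\epsilon/k+\theta u\pmod1 .
\end{equation}

Suppose first that $|\theta|N\ge\epsilon/k-\delta/4$. Then the function
$u\mapsto\epsilon/k+\theta u$ takes a value in $[0,\delta/4]$ on $[-N,N]$. It
follows that the set of real $u\in(-N,N)$ with
$\|\epsilon/k+\theta u\|\le9\delta/20$ has measure $\gg\delta N$. Indeed, if
$|\theta|N\le1$ then this set contains an interval of length $\delta N/5$, and
otherwise the claim follows by periodicity. Each point of this set is within $2k$
of an element of $\cU\cap(-N,N)$, and $2k|\theta|\le\delta/25$. Therefore
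$\|\alpha N(N-2n)\|\le\delta/2$ for $\gg\delta N/k\gg NG^{-2}$ integers
$n\in[1,N]$. Since $G=N^{o(1)}$, Lemma~\ref{lem:select} with $M=N$ and $\omega=0$
gives $n\in[1,N]$ with $\|\alpha n^2\|<\delta$ and $\|\alpha(N-n)^2\|<2\delta$. Both
$n$ and $N-n$ lie in $\cA_{\alpha,g}$, which is a contradiction.

Hence $\epsilon=1$ and $|\theta|N<1/k-1/(8G)$. In particular $k<8G$. As
$Q(kN,m)=k^2\theta N$, it only remains to show that $k<\kappa(N)$.

Put $M=\lfloor G^{10}\rfloor$ and $\omega=1/k+\theta N\in(0,2/k)$. There are at least
$M/k-1\gg G^9$ integers $n\in[1,M]$ with $N-2n\in\cU$. By~\eqref{eq:lin} each of
them satisfies
$$
\|\alpha N(N-2n)-\omega\|\le2M|\theta|\le 2M/N\le\delta/2 .
$$
Since $\delta^{-5/3}M^{2/3}\ll G^{25/3}$ and $G$ is large, Lemma~\ref{lem:select}
gives $n\in[1,M]$ with
$$
\|\alpha N(N-2n)-\omega\|<\delta\mand\|\alpha n^2+\omega\|<\delta .
$$
Adding, we see that $N-n\in\cA_{\alpha,g}$. Consequently $n\notin\cA_{\alpha,g}$,
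and so
$$
1/g(G^{10})\le1/g(n)<\|\alpha n^2\|<2/k+\delta<6/k,
$$
that is, $k<\kappa(N)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:neg}}\label{sec:proof neg}

\subsubsection{Preamble}
Let $X=q_j$ be sufficiently large in terms of $g$. We use the notation of
Lemma~\ref{lem:many}. It is enough to derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
N_p\in\cA_{\alpha,g}+\cA_{\alpha,g}\qquad\text{for all }p\in\cP .
\end{equation}

We set
$$
Y=\min\bigl\{g(X^{1/2}),X^{1/2}\bigr\}^{1/100}.
$$
The bound $g(x)\ge(\log x)^{200}$ gives $Y\gg(\log X)^2$, so
\begin{equation}\label{eq:Y}
KL^4\le Y\le X^{1/200}.
\end{equation}
We also have
\begin{equation}\label{eq:gY}
g(Y)>2KL^{10}=2\log X\,(\log\log X)^{26}.
\end{equation}
Indeed, if $g(X^{1/2})\le X^{1/2}$, this follows from~\eqref{eq:fast} with
$x=X^{1/2}$. Otherwise $Y=X^{1/200}$. In that case either $g(Y)>Y^{100}$,
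and~\eqref{eq:gY} is obvious, or $g(Y)\ge g(g(Y)^{1/100})$, and we
use~\eqref{eq:fast} with $x=Y$.

For $p\in\cP$ we have $k_p\le Y$ and $N_p\ge2X^{1/2}$, so both $N_p/2$ and
$g(N_p/2)$ are at least $Y^{100}$. By~\eqref{eq:assume} and~\eqref{eq:gY} we can
apply Lemma~\ref{lem:obs} to $\vv_p$. This gives integers $r_p,s_p$ with
\begin{equation}\label{eq:rs}
Q(\vv_p)=r_p-s_p\alpha+O(Y^{-98}),\qquad r_p,s_p\ll Y^4,
\end{equation}
and
\begin{equation}\label{eq:rs div}
r_p\equiv s_p\equiv0\pmod p .
\end{equation}

\subsubsection{Approximation of $Q$ by integral forms}
Since $p\mid q(\vv_p)$, it follows from~\eqref{eq:qz} that the primes $p$ which
share the same vector $\vv_p$ have product at most $KX$. By~\eqref{eq:P} there are
thus primes $p_1,p_2,p_3\in\cP$ for which the vectors $\vz_i=\vv_{p_i}$ are
distinct. Being primitive, with positive first entries, they are pairwise
nonproportional. We put
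$$
\Delta=|\det(\vz_1,\vz_2)\det(\vz_1,\vz_3)\det(\vz_2,\vz_3)|
$$
and
$$
F_i(\vv)=\Delta\prod_{t\ne i}\frac{\det(\vv,\vz_t)}{\det(\vz_i,\vz_t)},
\qquad i=1,2,3 .
$$
Each $F_i$ is a quadratic form with integer coefficients. By~\eqref{eq:norm}
and~\eqref{eq:Y} we have $1\le\Delta\le Y^6$, and $|F_i(\vv)|\le Y^6$ whenever
$|\vv|_X\le K$. A binary quadratic form is determined by its values at three
pairwise nonproportional vectors, so
$$
\Delta Q=Q(\vz_1)F_1+Q(\vz_2)F_2+Q(\vz_3)F_3 .
$$
We define the integral forms
$$
R=\sum_{i=1}^3r_{p_i}F_i\mand S=\sum_{i=1}^3s_{p_i}F_i .
$$
By~\eqref{eq:rs}, for $|\vv|_X\le K$ we have
\begin{equation}\label{eq:RS}
R(\vv)-\alpha S(\vv)=\Delta Q(\vv)+O(Y^{-92}),\qquad R(\vv),S(\vv)\ll Y^{10}.
\end{equation}

This applies in particular to $\vw_{j-1}$, $\vw_j$ and $\vw_{j-1}+\vw_j$. Since $Q$
has discriminant $1$, one of these three vectors, which we call $\vw$, satisfies
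\begin{equation}\label{eq:w}
|Q(\vw)|\ge1/4 .
\end{equation}

\subsubsection{An auxiliary form}
We claim that there is a nonzero integral quadratic form $F$ such that
\begin{equation}\label{eq:F}
F(\vv)\ll Y^{20}\ \text{ for }|\vv|_X\le K,\qquad
p\mid F(\vv_p)\ \text{ for }p\in\cP .
\end{equation}
To see this, for $p\in\cP$ we consider the integers
$$
x_p=R(\vv_p)-\Delta r_p\mand y_p=S(\vv_p)-\Delta s_p .
$$
From~\eqref{eq:rs} and~\eqref{eq:RS} we derive
\begin{equation}\label{eq:xy}
x_p,y_p\ll Y^{10}\mand x_p-\alpha y_p\ll Y^{-92}.
\end{equation}

Suppose that $x_p=y_p=0$ for all $p\in\cP$. Then by~\eqref{eq:rs div} both $R$ and
$S$ satisfy~\eqref{eq:F}. By~\eqref{eq:RS} and~\eqref{eq:w} at least one of them is
nonzero, and we take it as $F$.

Otherwise, we note that~\eqref{eq:xy} implies $x_py_{p'}-x_{p'}y_p\ll Y^{-82}$ for
all $p,p'\in\cP$, so these integers vanish. Hence all pairs $(x_p,y_p)$ are integer
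multiples of one primitive pair $(x,y)$. At least one of the multiples is nonzero,
so $(x,y)$ also satisfies the bounds~\eqref{eq:xy}. In particular $y\ne0$. We take
$$
F=yR-xS .
$$
The first part of~\eqref{eq:F} follows from~\eqref{eq:RS}. The second part follows
from~\eqref{eq:rs div}, because
$$
F(\vv_p)=(yx_p-xy_p)+\Delta(yr_p-xs_p)=\Delta(yr_p-xs_p).
$$
Finally, by~\eqref{eq:RS} and~\eqref{eq:w},
\begin{align*}
F(\vw)&=y\bigl(R(\vw)-\alpha S(\vw)\bigr)-(x-\alpha y)S(\vw)\\
&=y\Delta Q(\vw)+O(Y^{-82})\ne0 .
\end{align*}
This proves the claim.

\subsubsection{Concluding the proof}
We write
$$
F(a\vw_{j-1}+b\vw_j)=Aa^2+Bab+Cb^2 .
$$
The integers $A,B,C$ are not all zero, and by~\eqref{eq:F} and~\eqref{eq:Y} they
are $O(X^{1/10})$.

For $p\in\cP$ we have $\vv_p\equiv(0,m(\vv_p))\pmod p$, and $p\nmid m(\vv_p)$ since
$\vv_p$ is primitive. Thus~\eqref{eq:F} shows that $F(0,1)$ is divisible by
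$$
\prod_{p\in\cP}p\ge\exp(K/3)=X^{L^3/3}.
$$
On the other hand, $(0,1)=\pm(q_j\vw_{j-1}-q_{j-1}\vw_j)$, so
$$
F(0,1)=Aq_j^2-Bq_jq_{j-1}+Cq_{j-1}^2\ll X^3 .
$$
Therefore $F(0,1)=0$. As $q_j=X$ is coprime to $q_{j-1}$, this gives $X\mid C$,
whence $C=0$. It then gives $X\mid B$, whence $B=0$, and finally $A=0$. This
contradiction shows that~\eqref{eq:assume} is false and completes the proof.

\subsection{Proof of Theorem~\ref{thm:pos}}

\subsubsection{Construction of $\alpha$}
As in~\cite{Kon}, we specify $\alpha$ through its continued fraction and control
the divisibility of the denominators $q_j$. Let
$$
b_j=\exp\left((11/10)^j\right),
$$
and let $L_j$ be the least common multiple of all positive integers up to
$2\kappa(b_j^{14})$. Then $L_j\mid L_{j+1}$, and $L_{j+1}=b_j^{o(1)}$ by Chebyshev's
bound and~\eqref{eq:slow}.

Given a nonempty open subinterval of $(0,1)$, we fix a large even $j_0$ and
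partial quotients $a_1,\ldots,a_{j_0}$ which force $\alpha$ to lie in it. For
$j>j_0$ we choose integers $a_j\in[b_j,2b_j]$ one after another so that
\begin{equation}\label{eq:cong}
\gcd(q_j,L_{j+1})=1\ \text{ for odd }j,\qquad L_j\mid q_j\ \text{ for even }j .
\end{equation}
At each step, by~\eqref{eq:cf}, the condition holds for all $a_j$ in some residue
class modulo $L_{j+1}$. For odd $j$ this follows from $\gcd(q_{j-1},q_{j-2})=1$ and
the Chinese remainder theorem. For even $j$ it follows from
$\gcd(q_{j-1},L_j)=1$. If $j_0$ is large enough, there are at least two choices at
every step, so we obtain uncountably many numbers $\alpha$.

For each of them $\log q_j=(11+o(1))\log b_j$. Hence
$q_{j+1}=q_j^{11/10+o(1)}$, which implies~\eqref{eq:dioph}. For large $j$ we also
have
\begin{equation}\label{eq:growth}
q_{j+1}\le b_{j-1}^{14}.
\end{equation}

\subsubsection{Verification of the basis property}
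Suppose that $N$ is large and $N\notin\cA_{\alpha,g}+\cA_{\alpha,g}$. Let $k$ and
$m$ be as in Lemma~\ref{lem:converse}, put $q=kN$ and $\vv=(q,m)$, and define $j$
by $q_j\le q<q_{j+1}$. By~\eqref{eq:growth} we have $k<\kappa(b_{j-1}^{14})$, so
$2k\mid L_{j-1}$. Thus~\eqref{eq:cong} shows that for $t\ge j-1$ we have
\begin{equation}\label{eq:alt}
\gcd(q_t,k)=1\ \text{ for odd }t,\qquad 2k\mid q_t\ \text{ for even }t .
\end{equation}

Put $D_t=|\det(\vv,\vw_t)|$. Since $|q\alpha-m|<k/q$, we see from~\eqref{eq:cf}
that
\begin{equation}\label{eq:Dt}
D_t=|q_t(q\alpha-m)-q(q_t\alpha-m_t)|\le kq_t/q+q/q_{t+1}.
\end{equation}
Moreover $D_t\ne0$ for $t\ge j-1$. Indeed, otherwise $\vv=d\vw_t$ for an integer
$d$, which divides $m$ and is therefore coprime to $k$. Then $k\mid q_t$,
so~\eqref{eq:alt} gives $2k\mid q_t$, and $N$ is even, contrary to
Lemma~\ref{lem:converse}.

The inequality $D_j\ge1$ and~\eqref{eq:Dt} imply that $q\le2kq_j$ or
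$q\ge q_{j+1}/2$. In either case there is $i\in\{j,j+1\}$ with
$q_i/2\le q\le2kq_i$. We write $\vv=a\vw_{i-1}+b\vw_i$. Then $|a|=D_i$ and
$|b|=D_{i-1}$, so~\eqref{eq:Dt} gives
$$
1\le|a|,|b|\le4k .
$$
Since $k\mid aq_{i-1}+bq_i$, it follows from~\eqref{eq:alt} that $k$ divides $a$ or
$b$. Thus $|ab|\ge k$.

Now $Q(\vv)=Aa^2+Bab+Cb^2$, where $A=Q(\vw_{i-1})$, $C=Q(\vw_i)$ and
$B^2=1+4AC$. By~\eqref{eq:cf} we have $|A|<1/a_i$ and $|C|<1/a_{i+1}$. Hence
$|A|,|C|\le1/b_j$ and $|B|\ge1-4/b_j$, so that
$$
|Q(\vv)|\ge k(1-4/b_j)-32k^2/b_j\ge k-36k^2/b_j .
$$
By~\eqref{eq:slow} and~\eqref{eq:growth} we have $g(N)=b_j^{o(1)}$. For large $N$ the
last inequality therefore contradicts Lemma~\ref{lem:converse}. We conclude that
$\alpha\in\cE_g$.

\subsection{Proof of Theorem~\ref{thm:main}}

In Appendix~\ref{app:half} we show that for every half-logarithm $h$ and every
fixed $c>0$,
\begin{equation}\label{eq:h}
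h(x)=x^{o(1)},\qquad\log x=h(x)^{o(1)},\qquad h(x^c)=h(x)^{1+o(1)}
\end{equation}
as $x\to\infty$. In particular $h(h(x)^c)=(\log x)^{1+o(1)}$.

In case~(i), for large $x$ we have $g(x)\ge h(x)\ge(\log x)^{200}$ and
$$
g\left(g(x)^{1/100}\right)\ge h\left(h(x)^{1/100}\right)^\tau=(\log x)^{\tau+o(1)},
$$
so Theorem~\ref{thm:neg} applies. In case~(ii), we have $g(x)\le h(x)=x^{o(1)}$ and
$$
g\left(g(x)^{10}\right)\le h\left(h(x)^{10}\right)^\tau=(\log x)^{\tau+o(1)},
$$
so Theorem~\ref{thm:pos} applies.

\section{Further results and open problems}

\subsection{The number of integers with no representation}

Suppose that $\alpha$ is badly approximable, so that $q_{j+1}\ll q_j$. Then for
large $T$ one can find $\gg\log T/\log\log T$ pairwise disjoint intervals
$[q_j(\log q_j)^{-4},q_j]$ inside $[T^{1/2},T]$. Hence, under the conditions of
Theorem~\ref{thm:neg},
$$
\#\{1\le N\le T:~N\notin\cA_{\alpha,g}+\cA_{\alpha,g}\}\gg\frac{\log T}{\log\log T}.
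$$
When the bound on $\|\alpha n^2\|$ is sufficiently small for all $n$,
Konieczny~\cite[Section~1.3]{Kon} obtains the lower bound $\log T$. It would be
interesting to reach it in our setting too.

\subsection{The critical case}

Theorem~\ref{thm:main} does not cover $\tau=1$. In this case the inner exponents
$1/100$ and $10$ in~\eqref{eq:fast} and~\eqref{eq:slow} become relevant, and we
have not tried to optimise them. For a random sequence, about $G$ terms are needed
to meet a given interval of length $1/G$. This suggests the following.

\begin{question}
For sufficiently regular $g$, can the inner exponents in~\eqref{eq:fast}
and~\eqref{eq:slow} be replaced by $1-\varepsilon$ and $1+\varepsilon$, respectively,
for every $\varepsilon>0$?
\end{question}

The factor $(\log\log x)^{30}$ comes from the parameter $L$ in
Lemma~\ref{lem:many}.

\begin{question}
Does Theorem~\ref{thm:neg} hold with a sufficiently large constant multiple of
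$\log x$ on the right hand side of~\eqref{eq:fast}?
\end{question}

\appendix

\section{Growth of half-logarithms}\label{app:half}

Here we prove~\eqref{eq:h}. For large $t$ we have $0\le h(t)<t$, since $h(t)\ge t$
would give $\log t=h(h(t))\ge t$. Computing $h(h(h(x)))$ in two ways, we see that
$h(\log x)=\log h(x)$ for large $x$. Thus there is $t_0$ such that
\begin{equation}\label{eq:commute}
0\le h(t)<t\mand h(e^t)=e^{h(t)}\qquad\text{for }t\ge t_0 .
\end{equation}

Put $d(t)=t-h(t)$. By~\eqref{eq:commute} we have
$d(e^t)=e^t-e^{h(t)}\ge d(t)>0$. Every $t\ge t_0$ is obtained from a point of the
compact interval $[t_0,e^{t_0}]$ by repeated exponentiation, so $d(t)\ge d_0$ for
some $d_0>0$ and all $t\ge t_0$. Differentiating~\eqref{eq:commute} we obtain
$$
0\le h'(e^t)=e^{-d(t)}h'(t)\le e^{-d_0}h'(t).
$$
Iterating this inequality, we conclude that $h'(t)\to0$ as $t\to\infty$.

It follows that $h(t)=o(t)$, and hence $h(x)=\exp(h(\log x))=x^{o(1)}$. In turn,
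this gives $\log x=h(h(x))=h(x)^{o(1)}$. Finally, for a fixed $c>0$,
\begin{align*}
\log\log h(x^c)&=h(\log\log x+\log c)\\
&=h(\log\log x)+o(1)=\log\log h(x)+o(1),
\end{align*}
which is the last relation in~\eqref{eq:h}.

\end{document}
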